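\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Ergodicity for stochastic conservation laws on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: We study scalar conservation laws on $\R^d$ driven by translation invariant multiplicative noise. If the dissipation has a nonlocal part of order $\alpha<d$, then for every smooth flux of polynomial growth, each value of the mean carries exactly one spatially ergodic invariant measure. Constant and periodic data converge to it at the rate $t^{-(d-\alpha)/(2\alpha)}$, uniformly in the flux and in the viscosity. Both the range of $\alpha$ and the rate are optimal. On the line, every $\alpha<2$ is covered when the noise is a derivative. For ordinary viscosity, we reach every mean for a class of non-convex fluxes in dimensions $d\geq3$.

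\tableofcontents

\section{Introduction}

This paper concerns the long time behaviour of a randomly forced conservation law in an unbounded medium, where the forcing has the same statistics at every point. Let $\xi$ be a space-time white noise on $\R\times\R^d$, and put $dW(t,x)=\int\rho(x-z)\,\xi(dt,dz)$. We consider
\begin{equation}\label{eq}
du+\dv A(u)\,dt=\LL u\,dt+\sigma(u)\,dW\qquad\text{in }\R^d,
\end{equation}
with a flux $A:\R\to\R^d$ and a dissipation
\begin{equation}\label{L}
\LL f(x)=\nu\Delta f(x)+\frac12\int_{\R^d}\big(f(x+z)+f(x-z)-2f(x)\big)J(z)\,dz.
\end{equation}
Here $\nu\ge0$, and $J\ge0$ is even with $\int(1\wedge|z|^2)J\,dz<\infty$. The case $J=0$ is the viscous conservation law. The case $\LL=-(-\Delta)^{\alpha/2}$ is the fractal conservation law, whose deterministic theory is developed in \cite{BFW,Al}.

On compact domains, ergodicity is known in considerable generality. E, Khanin, Mazel and Sinai \cite{EKMS} treated the inviscid Burgers equation on the circle, and Debussche and Vovelle \cite{DV2} treated non-degenerate fluxes on tori. Dong, Zhang and Zhang \cite{DZZ}, building on Dareiotis, Gess and Tsatsoulis \cite{DGT}, obtained polynomial mixing for monotone fluxes with multiplicative noise and Dirichlet boundary conditions.

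On the whole space the spatial mean is conserved, and one expects one ergodic stationary solution for each of its values. This is the ``one force, one solution'' principle; see Bakhtin and Khanin \cite{BK}. For the Burgers equation on the line it was proved by Bakhtin, Cator and Khanin \cite{BCK}, Bakhtin and Li \cite{BL}, and Dunlap, Graham and Ryzhik \cite{DGR}. Dunlap \cite{Du} constructed stationary solutions of the vector Burgers equation in dimensions two and three. For more general fluxes on the line, Drivas, Dunlap, Graham, La and Ryzhik \cite{DDGLR} obtained a unique ergodic invariant measure for each mean in an unbounded but non-explicit set. The recent polynomial mixing theorem of Gao and Li \cite{GL} on the line concerns a force that decays at infinity.

It has remained unclear whether \emph{every} mean is attained for a general flux. A solution issued from the constant $a$ might separate into larger and larger regions with densities $a_-<a<a_+$, and then none of its limits would be ergodic with mean $a$. For the Burgers flux, Galilean invariance excludes this. For convex Hamiltonians, Bakhtin and Dow \cite{BD} draw related information from the shear invariance of the noise and a variational formula. Neither tool applies to a non-convex flux, or to a general scalar law in several dimensions.

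We solve this problem for every smooth flux of polynomial growth and in every dimension, provided that $J(z)\gtrsim|z|^{-d-\alpha}$ at infinity for some $\alpha<d$. We classify the translation invariant stationary laws, and we prove convergence with the optimal polynomial rate. There is no convexity, non-degeneracy or smallness assumption. For $d\ge2$ the result covers all fractional Laplacians, including those too weak to prevent shocks. For $d\ge3$ it covers the Laplacian plus an arbitrarily small jump part of finite variance. When $J=0$ we prove a corresponding result, with a logarithmic rate, for a class of fluxes in $d\ge3$. We do \emph{not} settle the case $J=0$ for an arbitrary flux, and in particular we do not settle it on the line.

Our starting point is the ``super $L^1$-contraction'' of \cite{DZZ,DGT}. One adds a negative superlinear term to the $L^1$-contraction, integrates the resulting differential inequality, and sends the initial time to $-\infty$. In \cite{DZZ} the extra term comes from testing the flux against a linear weight. In a translation invariant state the flux term has zero mean, so the gain must come from elsewhere. We observe that jumps of length $R$ damp the difference of two solutions down to the size of its average at scale $R$. We bound this average by applying a weighted $L^1$ inequality to the Malliavin derivative, which gives a variance estimate that does not involve the flux. Optimizing over $R$ produces the superlinear term.

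Several other ingredients are borrowed. The optimization over scales follows Nash \cite{Na}. The Clark--Ocone formula is used for spatial averages as in Chen, Khoshnevisan, Nualart and Pu \cite{CKNP}. Classifying invariant measures by a monotone coupling goes back to Liggett \cite{Li}; see \cite{CG} for interacting diffusions and \cite{DGR} for the Burgers equation. The logarithmic estimate for $J=0$ is in the spirit of \cite{Na,CDL}, and the doubling of variables is adapted from \cite{DV1}.

Section 2 contains the setting and the hypotheses, and Section 3 the results. The contraction inequalities are proved in Section 4 for regular coefficients and are extended to the general case in Section 5. Ergodicity is proved in Section 6. The constants $c,C>0$ may change from line to line.

\section{Preliminaries}

We work on a product $\Omega=\Omega_0\times\Omega_1$. The factor $\Omega_1$ is the canonical space of $\xi$, with its translations. The factor $\Omega_0$ carries the initial data; it is any standard probability space with a measurable, measure preserving action of $\R^d$. Let $(\tau_x)$ be the product action and $\mathcal I$ its invariant $\sigma$-field. Since $\Omega_1$ is mixing, $\mathcal I$ is the invariant $\sigma$-field of $\Omega_0$. Let $\F_t$ be generated by $\Omega_0$ and by the noise before time $t$.

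For a random field $F$ we write
\[
\|F\|_p=\sup_{x}\big(\E|F(x)|^p\big)^{1/p},
\]
and we denote Lebesgue norms in $x$ by $\|\cdot\|_{L^p}$. The field is \emph{homogeneous} if $F(x)=F(0)\circ\tau_x$. It is \emph{smooth} if $x\mapsto F(x)$ belongs to $C_b^\infty(\R^d;L^p(\Omega))$ for every $p<\infty$. Smooth homogeneous fields satisfy
\begin{equation}\label{zero}
\E\nabla F=0,\qquad \E\LL F=0.
\end{equation}
Let $\mathbb L_s$ be the space of homogeneous $\F_s$-measurable fields with $\|F\|_1<\infty$. Truncation and mollification show that smooth fields are dense in it. A \emph{periodic datum with average $a$} is a field $\phi(\cdot+Y)$, where $\phi$ is smooth and $\ell\mathbb Z^d$-periodic with average $a$, and $Y$ is uniform on $\Omega_0=\R^d/\ell\mathbb Z^d$. Constants are included.

Fix a smooth even probability density $g$ supported in $\{1\le|z|\le2\}$, and put $g_R=R^{-d}g(\cdot/R)$. By the mean ergodic theorem,
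\begin{equation}\label{erg}
\lim_{R\to\infty}\|g_R*F-\bar F\|_1=0,\qquad \bar F:=\E[F(0)\,|\,\mathcal I],\quad F\in\mathbb L_s.
\end{equation}

\subsection{Hypotheses}

The first two hypotheses are in force throughout.
\begin{description}
\item[(H1)] $A\in C^\infty(\R;\R^d)$, and $A'$ has at most polynomial growth.
\item[(H2)] $\rho\in C_c^\infty(\R^d)$, and $\sigma$ is smooth and bounded together with all its derivatives.
\end{description}
We set $M=\|\sigma\|_{L^\infty}\max(\|\rho\|_{L^1},\|\rho\|_{L^2})$. We speak of the \emph{potential case} when $A=(H,0,\dots,0)$, $\sigma\equiv1$, and $\rho=\partial_1\varrho$ with $\varrho\in C_c^\infty$. On the dissipation we make one of the following two assumptions.
\begin{description}
\item[(H3)] There are $\kappa,\alpha>0$ such that $J(z)\ge\kappa|z|^{-d-\alpha}$ for $|z|\ge1$, and one of the following holds:

(i) $\alpha<d$; we then put $D=d$.

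(ii) $d=1$, $\alpha<2$, and we are in the potential case; we then put $D=2$.
\item[(H4)] $J=0$, $\nu>0$, $|A'(u)|\le C(1+|u|)^\theta$, and one of the following holds:

(i) $\theta=1$, and the range of $A$ lies in a linear subspace of codimension three.

(ii) $0\le\theta<1$, $d=3$, and we are in the potential case.
\end{description}
Thus (H4) includes the equation $du+\partial_1H(u)\,dt=\Delta u\,dt+\partial_1(\varrho*\xi)\,dt$ in every dimension $d\ge3$, for any smooth $H$ with $|H'(u)|\le C(1+|u|)^\theta$, $\theta<1$.

\subsection{Regular solutions}

The \emph{regular case} is the one where $\nu>0$ and $A$ has compact support. Let $p_t$ be the kernel of $e^{t\LL}$. In the regular case it is the convolution of a Gaussian with a probability measure, so $\|\nabla^kp_t\|_{L^1}\le C_kt^{-k/2}$.

\begin{lemma}\label{reg}
In the regular case, let $\vartheta\in\mathbb L_s$ be smooth. Then \eqref{eq} has a unique mild solution with $u(s)=\vartheta$ and with moments that are bounded in $x$, locally uniformly in $t$. The solution is homogeneous and smooth, locally uniformly in $t$, and it satisfies \eqref{eq} at each $x$. Its mean is constant. For every convex $\psi\in C^2$ such that $\psi''$ has polynomial growth,
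\begin{equation}\label{ent}
\frac{d}{dt}\E\psi(u)\le\E\Big[\psi''(u)\Big(\frac{M^2}2-\nu|\nabla u|^2\Big)\Big].
\end{equation}
In particular, for $a\in\R$ and even $p\ge2$,
\begin{equation}\label{mom}
\|u(t)-a\|_p^2\le\|\vartheta-a\|_p^2+(p-1)M^2(t-s).
\end{equation}
\end{lemma}

\begin{proof}
The mild equation is
\[
u(t)=p_{t-s}*\vartheta-\int_s^t\nabla p_{t-r}*A(u(r))\,dr+\int_s^tp_{t-r}*\big(\sigma(u(r))\,dW(r)\big).
\]
Its coefficients are Lipschitz. By the Burkholder and Minkowski inequalities, Picard iteration converges in each norm $\|\cdot\|_p$, and it preserves homogeneity.

Fix an irrational $\lambda\in(0,1)$. Convolution with $p_t$ and with $\nabla p_t$ maps the H\"older space $C^{k\lambda}(\R^d;L^p(\Omega))$ into $C^{(k+1)\lambda}(\R^d;L^p(\Omega))$. For $t\le1$ the norms are at most $Ct^{-\lambda/2}$ and $Ct^{-(1+\lambda)/2}$ respectively. The first bound is square integrable in time and the second is integrable. The class $\bigcap_pC^{k\lambda}(\R^d;L^p(\Omega))$ is stable under products and under composition with $A$ and $\sigma$. Induction on $k$ therefore gives smoothness, and the stochastic Fubini theorem gives the pointwise equation.

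The mean is constant by \eqref{zero}. Now apply It\^o's formula to $\psi(u(t,x))$. The flux term is the divergence of a homogeneous field, and convexity gives $\psi'(u)\LL u\le\LL\psi(u)-\nu\psi''(u)|\nabla u|^2$. Hence \eqref{ent} follows from \eqref{zero}. The choice $\psi(u)=(u-a)^p$ and H\"older's inequality give \eqref{mom}.
\end{proof}

\section{Statement of main results}

\subsection{The contraction inequality}

We first state the inequalities for the solutions of Lemma \ref{reg}. Given two solutions $u,\tilde u$ driven by the same noise, we write $v=u-\tilde u$.

\begin{theorem}\label{contr}
In the regular case, $\|v(t)\|_1$ is non-increasing. Under (H3), the following also hold.

{\rm(a)} With $c_0=\kappa2^{-d-\alpha}/\|g\|_{L^\infty}$, for all $R\ge1$ and $s\le t$,
\begin{equation}\label{scale}
\|v(t)\|_1\le\|v(s)\|_1-c_0R^{-\alpha}\int_s^t\big(\|v(r)\|_1-\|g_R*v(r)\|_1\big)\,dr.
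\end{equation}

{\rm(b)} Let $T\ge1$. Suppose that $u,\tilde u$ start at times $s_1,s_2\in[-T,0]$ from periodic data with the same average. Then for $s_1\vee s_2\le s\le t\le0$,
\begin{equation}\label{super}
\|v(t)\|_1\le\|v(s)\|_1-c\,T^{-\alpha/D}\int_s^t\|v(r)\|_1^{1+2\alpha/D}\,dr.
\end{equation}
The constant $c$ does not depend on $A$, $\nu$ or $T$.
\end{theorem}

For $J=0$ we use the following weaker substitute.

\begin{proposition}\label{log}
Assume (H4) in the regular case. Let $T\ge3$ and $R,N\ge1$, and suppose that $\|u\|_2,\|\tilde u\|_2\le N$ on $[s,s+T]$. Then
\begin{equation}\label{logineq}
\|v(s+T)\|_1\le\sup_{s\le t\le s+T}\|g_R*v(t)\|_1+\frac{CN^{1+\theta}R}{\log T}.
\end{equation}
The constant $C$ depends on $A$ only through the growth bound in (H4).
\end{proposition}

\subsection{The continuous extension}

For general $A$ and $\nu\ge0$, fix $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Let $u_n$ be the solution of \eqref{eq} with $A$ replaced by $A_n=\zeta(\cdot/n)A$ and $\LL$ replaced by $\LL+n^{-1}\Delta$.

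\begin{theorem}\label{ext}
For smooth $\vartheta\in\mathbb L_s$, the solutions $u_n(t)$ with $u_n(s)=\vartheta$ converge in $\|\cdot\|_1$, locally uniformly in $t$. The limits extend uniquely to contractions $S_{s,t}:\mathbb L_s\to\mathbb L_t$. These maps preserve the order and the mean, and $S_{r,t}S_{s,r}=S_{s,t}$. Theorem \ref{contr} and Proposition \ref{log} remain valid for them.
\end{theorem}

From now on, \emph{solution} means $t\mapsto S_{s,t}\vartheta$. It satisfies \eqref{eq} in the sense of distributions when $\vartheta$ is smooth, and for every $\vartheta\in\mathbb L_s$ when $A'$ is bounded. For superlinear fluxes and merely integrable data it is the extension by $L^1$-continuity, as in \cite{DZZ}.

\subsection{Ergodicity}

Let $\mathcal M$ be the set of translation invariant probability measures $\mu$ on $L^1_{\rm loc}(\R^d)$ with $\int\|\vartheta\|_{L^1([0,1]^d)}\,\mu(d\vartheta)<\infty$. The law of $S_{s,t}\vartheta$ depends only on $t-s$ and on the law of $\vartheta$. We call $\mu\in\mathcal M$ \emph{invariant} if $S_{0,t}\vartheta$ has law $\mu$ whenever $\vartheta$ does.

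\begin{theorem}\label{main}
Assume (H3), and put $\gamma=(D-\alpha)/(2\alpha)$.

{\rm(a)} For every $a\in\R$ the limit $U_a(t)=\lim_{s\to-\infty}S_{s,t}a$ exists in $\|\cdot\|_1$. It is a space-time stationary and mixing solution, and it is a function of the noise before time $t$. Moreover $\E U_a=a$, and $U_a\le U_b$ for $a\le b$.

{\rm(b)} For every periodic datum $\vartheta$ with average $a$,
\begin{equation}\label{rate}
\|S_{0,t}\vartheta-U_a(t)\|_1\le Ct^{-\gamma},\qquad t\ge1.
\end{equation}
The constant does not depend on $A$ or $\nu$. For $\vartheta=a$ it depends only on $d,\alpha,\kappa,\sigma,\rho$.

{\rm(c)} Let $\mu_a$ be the law of $U_a(0)$. The invariant measures in $\mathcal M$ are exactly the mixtures $\int\mu_a\,\pi(da)$, where $\pi$ is a probability measure with finite first moment. In particular, $\mu_a$ is the only spatially ergodic invariant measure in $\mathcal M$ with mean $a$.
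\end{theorem}

For a positive continuous weight $w\in L^1(\R^d)$, let $L^1_w$ be the space with norm $\int|f|w\,dx$. Homogeneous fields satisfy $\E\|F\|_{L^1_w}=\|w\|_{L^1}\|F\|_1$, so \eqref{rate} gives polynomial mixing.

\begin{corollary}
Under (H3), for every periodic datum $\vartheta$ with average $a$ and every $t\ge1$,
\[
\sup_{\|\Phi\|_{{\rm Lip}(L^1_w)}\le1}\Big|\E\Phi(S_{0,t}\vartheta)-\int\Phi\,d\mu_a\Big|\le C\|w\|_{L^1}\,t^{-\gamma}.
\]
\end{corollary}

\begin{remark}
Case (H3)(i) is sharp. Take $A=0$, $\sigma\equiv1$, $\int\rho\ne0$ and $\LL=-(-\Delta)^{\alpha/2}$. Then $\|p_r*\rho\|_{L^2}^2\asymp r^{-d/\alpha}$ for $r\ge1$. If $\alpha<d$, the field $U_a(t)-S_{0,t}a$ is Gaussian with variance $\int_t^\infty\|p_r*\rho\|_{L^2}^2\,dr\asymp t^{-2\gamma}$. If $\alpha\ge d$, the stochastic convolution has unbounded variance and is independent of the datum, so there is no invariant measure.
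\end{remark}

\begin{theorem}\label{visc}
Assume (H4). Then Theorem \ref{main}{\rm(a)} holds, and
\[
\|S_{0,t}a-U_a(t)\|_1\le C(\log t)^{-\gamma'},\qquad t\ge3.
\]
Here $\gamma'=(d-2)/d$ in case {\rm(i)} and $\gamma'=(1-\theta)/8$ in case {\rm(ii)}. Every invariant $\mu\in\mathcal M$ with finite second moment is a mixture of the $\mu_a$. In case {\rm(i)}, each $\mu_a$ has a finite second moment.
\end{theorem}

\section{Proof of the contraction inequality}

Throughout this section we are in the regular case. The difference of two solutions satisfies
\begin{equation}\label{lin}
dv=\big(\LL v-\dv(bv)\big)\,dt+\beta v\,dW,
\end{equation}
where $b$ and $\beta$ are the averages of $A'$ and $\sigma'$ over the segment between $\tilde u$ and $u$. We begin with a weighted inequality for this linear equation.

\begin{lemma}\label{kato}
Let $v,b,\beta$ be adapted and smooth, locally uniformly in time, and suppose that \eqref{lin} holds. Let $\varepsilon\ge0$ satisfy $\varepsilon g_R\le J$, and let $\LL'$ be the operator \eqref{L} with $J-\varepsilon g_R$ in place of $J$. Let $\chi(r,x)\ge0$ be smooth, with $\chi$ and its derivatives integrable in $x$, uniformly in $r$. Then for $\Gamma\in\F_s$,
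\begin{multline}\label{katoineq}
\E1_\Gamma\!\int\chi(t)|v(t)|\,dx\le\E1_\Gamma\!\int\chi(s)|v(s)|\,dx\\
+\E1_\Gamma\!\int_s^t\!\!\int\Big[(\partial_r\chi+\LL'\chi+b\cdot\nabla\chi)|v|+\varepsilon\chi\big(|g_R*v|-|v|\big)\Big]dx\,dr.
\end{multline}
\end{lemma}

\begin{proof}
Let $\eta(v)=\sqrt{v^2+\delta^2}$. Then $|\eta'|\le1$, $|v\eta'-\eta|\le\delta$ and $v^2\eta''\le\delta$. We have $\LL v=\LL'v+\varepsilon(g_R*v-v)$, and
\begin{align*}
\eta'(v)\LL'v&\le\LL'\eta(v),\\
\eta'(v)(g_R*v-v)&\le|g_R*v|-\eta(v)+\delta,\\
\eta'(v)\dv(bv)&=\dv(b\eta(v))+(v\eta'(v)-\eta(v))\dv b.
\end{align*}
The It\^o correction is at most $\frac12\delta\beta^2\|\rho\|_{L^2}^2$. Apply It\^o's formula to $\chi\eta(v)$ at each $x$, multiply by $1_\Gamma$, and take expectations. Then integrate by parts in $x$ and let $\delta\to0$.
\end{proof}

The next lemma is the main estimate. It controls spatial averages with a constant that does not see the flux.

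\begin{lemma}\label{var}
Let $u$ start at time $0$ from a smooth $\vartheta\in\mathbb L_0$. For $R\ge1$, put $F=(g_R*u(t))(0)$. Then
\[
\E\big|F-\E[F|\F_0]\big|^2\le
\begin{cases}
C\,t\,R^{-D}&\text{under (H3)},\\
C\,R^{2-d}&\text{under (H4)(i)},\\
C\,R^{-2}\log(1+t)&\text{under (H4)(ii)}.
\end{cases}
\]
The constant does not depend on $A$ or $\vartheta$. Under (H3) it does not depend on $\LL$ either.
\end{lemma}

\begin{proof}
Since the coefficients are smooth and Lipschitz, $u(t,x)$ is Malliavin differentiable with respect to $\xi$; this follows by differentiating the Picard iterates, as in \cite[Section 2.4]{Nu}. For $0\le s\le t$, its derivative $\varphi^{s,z}(t,x)$ at the point $(s,z)$ is the mild solution of \eqref{lin} with
\[
b=A'(u),\qquad\beta=\sigma'(u),\qquad\varphi^{s,z}(s)=\sigma(u(s))\rho(\cdot-z).
\]
It is smooth by the argument of Lemma \ref{reg}. Put $K_s^z(x)=\E[\varphi^{s,z}(t,x)\,|\,\F_s]$. The Clark--Ocone formula \cite[Section 1.3]{Nu} and the It\^o isometry give
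\begin{equation}\label{CO}
\E\big|F-\E[F|\F_0]\big|^2=\int_0^t\!\!\int\E\big|(g_R*K_s^z)(0)\big|^2dz\,ds=\int_0^t\E\|g_R*K_s^0\|_{L^2}^2\,ds.
\end{equation}
The second equality holds because $K_s^z(x)\circ\tau_y=K_s^{z+y}(x+y)$, which lets us exchange the source point $z$ with the observation point.

\emph{Case (H3)(i).} Let $B=\sup|A'|$ and $\chi_0(x)=\exp(-\lambda\sqrt{1+|x|^2})$ with $\lambda>0$. Take
\[
\chi(r)=e^{-\lambda B(r-s)}\,p_{t-r}*\chi_0.
\]
Then $|\nabla\chi|\le\lambda\chi$, and so $\partial_r\chi+\LL\chi+b\cdot\nabla\chi\le0$. Apply Lemma \ref{kato} with $\varepsilon=0$ to $\varphi^{s,0}$. Since $\Gamma\in\F_s$ is arbitrary, almost surely
\begin{equation}\label{weight}
\int\chi_0|K_s^0|\,dx\le e^{\lambda B(t-s)}\int(p_{t-s}*\chi_0)\,|\varphi^{s,0}(s)|\,dx.
\end{equation}
Letting $\lambda\to0$ removes the dependence on $A$ and gives
\begin{equation}\label{mass}
\|K_s^0\|_{L^1}\le M.
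\end{equation}
By Young's inequality, $\|g_R*K_s^0\|_{L^2}^2\le M^2\|g\|_{L^2}^2R^{-d}$. Now use \eqref{CO}.

\emph{Case (H4)(i).} The proof of \eqref{mass} still applies. Choose orthonormal coordinates $x=(y,x')\in\R^3\times\R^{d-3}$ in which $A$ has no $y$-component. Take $\chi_0=\psi(y)\exp(-\lambda\sqrt{1+|x'|^2})$ with $0\le\psi\in C_c^\infty(\R^3)$. The operator $b\cdot\nabla$ acts only on $x'$, so \eqref{weight} holds for this weight too. Letting $\lambda\to0$, we obtain
\[
\int\psi(y)|K_s^0(y,x')|\,dy\,dx'\le M\big(4\pi\nu(t-s)\big)^{-3/2}\|\psi\|_{L^1}.
\]
Together with \eqref{mass}, this gives
\[
\|g_R*K_s^0\|_{L^\infty}\le CR^{-d}\min\big(1,R^3(t-s)^{-3/2}\big).
\]
Since $\|g_R*K_s^0\|_{L^2}^2\le M\|g_R*K_s^0\|_{L^\infty}$, integration in $s$ yields $CR^{2-d}$.

\emph{The potential cases (H3)(ii) and (H4)(ii).} Here $\beta=0$. For $f\in C_c^\infty(\R^d)$, linearity and uniqueness give $\int f(z)\varphi^{s,z}\,dz=\partial_1h$, where
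\[
\partial_rh=\LL h-H'(u)\,\partial_1h,\qquad h(s)=\varrho*f.
\]
Write $x=(x_1,y)$ and $m(y)=\sup_{x_1}|\varrho*f(x_1,y)|$. By the Cauchy--Schwarz and Young inequalities,
\[
\|m\|_{L^\infty}+\|m\|_{L^2(\R^{d-1})}\le C\|f\|_{L^2}.
\]
The function $p_{r-s}*m$ does not depend on $x_1$, so it solves the same equation as $h$. The drift is bounded, and the maximum principle gives $|h(t)|\le p_{t-s}*m$. This is at most $C\|f\|_{L^2}$ under (H3)(ii), and at most $C(1+t-s)^{-1/2}\|f\|_{L^2}$ under (H4)(ii). Furthermore,
\[
\Big|\int f(z)\,(g_R*\varphi^{s,z}(t))(0)\,dz\Big|=\big|(\partial_1g_R*h(t))(0)\big|\le CR^{-1}\|h(t)\|_{L^\infty}.
\]
By duality, $\int|(g_R*\varphi^{s,z}(t))(0)|^2\,dz$ is at most $CR^{-2}$ in the first case and $CR^{-2}(1+t-s)^{-1}$ in the second. We conclude from the first equality in \eqref{CO} and Jensen's inequality.
\end{proof}

Suppose now that $u$ starts at time $0$ from a periodic datum with average $a$. Then $\E[u(t,x)|\F_0]$ is a periodic function of $x+Y$ with average $a$. Its $\|\cdot\|_2$-distance from $a$ is at most $C\sqrt{1+t}$, by \eqref{mom}. Convolution with $g_R$ multiplies its Fourier coefficient at the frequency $k\ne0$ by $\hat g(Rk)$, which is $O(R^{-D/2})$ uniformly in $k$. Hence Lemma \ref{var} and \eqref{mom} give, under (H3),
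\begin{equation}\label{low}
\|u(t)-a\|_1\le C\sqrt T,\qquad\|g_R*u(t)-a\|_1\le C\sqrt T\,R^{-D/2},
\end{equation}
whenever $0\le t\le T$ and $T,R\ge1$. For the constant datum $a$, the constant $C$ depends only on $d,\sigma,\rho$.

\begin{proof}[\textbf{Proof of Theorem \ref{contr}}]
Apply Lemma \ref{kato} with $\Gamma=\Omega$ and a time-independent weight $\chi$ of integral one. The fields $|v|$ and $b|v|$ are homogeneous, and $\int\LL'\chi\,dx=0=\int\nabla\chi\,dx$. So only the last term of \eqref{katoineq} survives. The choice $\varepsilon=0$ shows that $f(t):=\|v(t)\|_1$ is non-increasing. Under (H3) we have $J\ge\kappa(2R)^{-d-\alpha}$ on the support of $g_R$. Hence $\varepsilon=c_0R^{-\alpha}$ is admissible, and (a) follows.

For (b), estimate \eqref{low} provides a constant $C_1$ such that, on $[s_1\vee s_2,0]$,
\[
f\le C_1\sqrt T,\qquad\|g_R*v\|_1\le C_1\sqrt T\,R^{-D/2}\quad\text{for all }R\ge1.
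\]
Let $t_1<t_2$ lie in this interval, with $f(t_2)>0$. Define $R$ by
\[
C_1\sqrt T\,R^{-D/2}=\tfrac12f(t_2).
\]
Then $R\ge1$. Since $f\ge f(t_2)$ on $[t_1,t_2]$, inequality \eqref{scale} gives
\[
f(t_2)-f(t_1)\le-\frac{c_0}2R^{-\alpha}f(t_2)(t_2-t_1)=-c\,T^{-\alpha/D}f(t_2)^{1+2\alpha/D}(t_2-t_1).
\]
The outer inequality is trivial if $f(t_2)=0$. Summing it over a partition of $[s,t]$ and refining the partition gives \eqref{super}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{log}}]
Let $\delta=N/T$, and define $\psi$ by $\psi(0)=\psi'(0)=0$ and $\psi''(v)=\delta(|v|+\delta)^{-2}$. Then $0\le\psi(v)\le|v|$ and $v^2\psi''(v)\le\delta$. The field $\Lambda=\sgn(v)\log(1+|v|/\delta)$ satisfies $\psi''(v)|\nabla v|^2=\delta|\nabla\Lambda|^2$. By \eqref{lin}, It\^o's formula and \eqref{zero},
\begin{align*}
\frac d{dt}\E\psi(v)&=\E\Big[\psi''(v)\Big(-\nu|\nabla v|^2+v\,b\cdot\nabla v+\tfrac12\|\rho\|_{L^2}^2\beta^2v^2\Big)\Big]\\
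&\le-\frac{\nu\delta}2\|\nabla\Lambda\|_2^2+C\delta\big(1+\|b\|_2^2\big).
\end{align*}
We have $\|b\|_2\le CN^\theta$ and $\E\psi(v(s))\le2N=2\delta T$. Integrating in time, we find $t\in[s,s+T]$ with $\|\nabla\Lambda(t)\|_2\le CN^\theta$. We fix this time and omit it from the notation.

By homogeneity, $\int g_R(z)\,\E[v(0)\sgn v(z)]\,dz\le\|g_R*v\|_1$. Therefore
\[
\|v\|_1-\|g_R*v\|_1\le2\int g_R(z)\,\E\big[|v(0)|\,1_{\{v(0)v(z)\le0\}}\big]\,dz.
\]
If $v(0)v(z)\le0$ and $|v(0)|\ge NT^{-1/2}$, then $|\Lambda(z)-\Lambda(0)|\ge\frac12\log T$. So, for $|z|\le2R$, the last expectation is at most
\[
NT^{-1/2}+\frac{2\,\E\big[|v(0)|\,|\Lambda(z)-\Lambda(0)|\big]}{\log T}\le NT^{-1/2}+\frac{4R\|v\|_2\|\nabla\Lambda\|_2}{\log T}\le\frac{CN^{1+\theta}R}{\log T}.
\]
Since $\|v(s+T)\|_1\le\|v(t)\|_1$, this proves \eqref{logineq}.
\end{proof}

We also need a bound for $N$. Assume (H4), let $u$ start at time $0$ from the constant $a$, and let $T\ge3$. Then
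\begin{equation}\label{N}
\sup_{t\le T}\|u(t)-a\|_2\le
\begin{cases}
C&\text{in case (i)},\\
C(\log T)^{1/4}&\text{in case (ii)}.
\end{cases}
\end{equation}
To see this, let $V_R$ bound $\|g_R*u-a\|_2$ on $[0,T]$. Then $\|u-a\|_2\le2R\|\nabla u\|_2+V_R$. By \eqref{ent}, the function $e=\|u-a\|_2^2$ satisfies
\[
e'\le M^2-\frac{\nu}{4R^2}\,(e-2V_R^2),\qquad e(0)=0.
\]
Thus $e\le2V_R^2+CR^2$. Lemma \ref{var} now gives \eqref{N}, with $R=1$ in case (i) and $R=(\log T)^{1/4}$ in case (ii).

\section{Proof of the continuous extension}

\begin{proof}[\textbf{Proof of Theorem \ref{ext}}]
Let $\vartheta$ be smooth and fix a bounded time interval. In this proof, constants may depend on both, and on $A$. By \eqref{mom}, all moments of $u_n$ are bounded uniformly in $n$.

\emph{Convergence.} Let $n\le m$ and $\eta(v)=\sqrt{v^2+\delta^2}$. Write $X=u_n(t,x)$ and $\tilde X=u_m(t,x')$. By homogeneity, $e(t,y)=\E\eta(X-\tilde X)$ depends only on $t$ and $y=x'-x$. Set
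\[
q=\int_{\tilde X}^X\eta'(r-\tilde X)A_n'(r)\,dr,\qquad\tilde q=\int_{\tilde X}^X\eta'(X-r)A_m'(r)\,dr.
\]
We apply It\^o's formula to $\eta(X-\tilde X)$ and examine the terms in turn.
\begin{itemize}
\item The flux terms equal $-\dv_xq-\dv_{x'}\tilde q$. Their expectation is $\dv_y\E(q-\tilde q)$.
\item For fixed $y$, the field $u_n-u_m(\cdot+y)$ is homogeneous. By convexity and \eqref{zero}, the terms with $\LL$ have non-positive expectation.
\item By convexity, the added viscosities contribute at most $(n^{-1}+m^{-1})\Delta_ye$.
\item By (H2), the It\^o correction is at most $C\eta''(X-\tilde X)(|X-\tilde X|^2+|y|^2)\le C(\delta+|y|^2/\delta)$.
\end{itemize}
We have $\int_0^\infty(1-\eta'(r))\,dr=\delta$. Also $A_n'=A_m'$ on $[-n,n]$, and the $A_n'$ satisfy a common polynomial bound. The moment bounds therefore give $\E|q-\tilde q|\le C(\delta+n^{-1})$. Finally, $0\le e\le C$ and $e(s,y)\le\delta+C|y|$.

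Integrate against $g_\epsilon(y)$ with $0<\epsilon\le1$, and take $\delta=\epsilon^{3/2}$. This gives
\[
\|u_n(t)-g_\epsilon*u_m(t)\|_1\le\int g_\epsilon(y)e(t,y)\,dy\le C\big(\epsilon^{1/2}+n^{-1}\epsilon^{-2}\big).
\]
The same estimate with $n=m$ bounds $\|u_m-g_\epsilon*u_m\|_1$. Hence $(u_n)$ is Cauchy in $\|\cdot\|_1$, uniformly in $t$. By interpolation it converges in every $\|\cdot\|_p$, so the limit solves \eqref{eq} in the sense of distributions.

\emph{Extension.} The solution maps $\vartheta\mapsto u_n(t)$ are contractions by Theorem \ref{contr}. So they extend to $\mathbb L_s$ and converge pointwise there. The limits $S_{s,t}$ are contractions that preserve the mean and satisfy the flow property. They preserve the order by the argument of Crandall and Tartar \cite{CT}: if $v(s)\ge0$, then
\[
\E|v(t)|\le\E v(s)=\E v(t),
\]
so $v(t)\ge0$. If $A'$ is bounded, convergence in $\|\cdot\|_1$ suffices to pass to the limit in the equation.

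\emph{The inequalities.} The coefficients $A_n$ and $\LL+n^{-1}\Delta$ satisfy (H3), respectively (H4), with uniform constants. Therefore Theorem \ref{contr}, Lemma \ref{var}, \eqref{low} and \eqref{N} pass to the limit.

For Proposition \ref{log} we need convergence in $\|\cdot\|_2$ when the datum is only square integrable. Approximate such a datum in $\|\cdot\|_2$ by smooth ones. Take $\psi_k\in C^2$ with $0\le\psi_k''\le2\cdot1_{\{|u|\ge k\}}$ and
\[
(|u|-k-1)_+^2\le\psi_k(u)\le(|u|-k)_+^2.
\]
By \eqref{ent} and \eqref{mom}, $\E\psi_k(u_n(t))\le\E\psi_k(u_n(s))+Ck^{-2}$. Thus the squares of the approximate solutions are uniformly integrable. They consequently converge in $\|\cdot\|_2$, locally uniformly in time, and \eqref{logineq} passes to the limit.
\end{proof}

\section{Ergodicity}

We first compare solutions that start at different times in the distant past.

\begin{proposition}\label{decay}
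{\rm(a)} Assume (H3), and let $T\ge1$. If $u,\tilde u$ start at times in $[-2T,-T]$ from periodic data with the same average, then $\|u(0)-\tilde u(0)\|_1\le CT^{-\gamma}$.

{\rm(b)} Assume (H4), and let $T\ge3$. If $u,\tilde u$ start at times in $[-T^2,-T]$ from the same constant, then $\|u(0)-\tilde u(0)\|_1\le C(\log T)^{-\gamma'}$.
\end{proposition}

\begin{proof}
(a) Put $q_0=2\alpha/D$ and $f=\|u-\tilde u\|_1$, and assume $f(0)>0$. By \eqref{super}, $f'\le-cT^{-\alpha/D}f^{1+q_0}$ almost everywhere on $[-T,0]$. The non-decreasing function $f^{-q_0}$ therefore has derivative at least $cq_0T^{-\alpha/D}$ almost everywhere. Hence $f(0)^{-q_0}\ge cq_0T^{1-\alpha/D}$. This is the claim, because $(1-\alpha/D)/q_0=\gamma$.

(b) Apply \eqref{logineq} on $[-T,0]$, together with Lemma \ref{var} and \eqref{N}. In case (i) we obtain
\[
\|u(0)-\tilde u(0)\|_1\le CR^{1-d/2}+\frac{CR}{\log T},
\]
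and we take $R=(\log T)^{2/d}$. In case (ii) we obtain
\[
\|u(0)-\tilde u(0)\|_1\le\frac{C(\log T)^{1/2}}R+CR(\log T)^{(\theta-3)/4},
\]
and we take $R=(\log T)^{1/2+(1-\theta)/8}$.
\end{proof}

The same inequalities identify the limit of any solution whose large scale averages are under control.

\begin{lemma}\label{attr}
Assume (H3) or (H4). Let $u$ be a solution on $[0,\infty)$. Under (H4), suppose also that $\sup_t\|u(t)\|_2<\infty$. Then for every $a\in\R$,
\[
\limsup_{T\to\infty}\|u(T)-S_{0,T}a\|_1\le\limsup_{R\to\infty}\ \sup_{t\ge0}\|g_R*u(t)-a\|_1.
\]
\end{lemma}

\begin{proof}
Let $v(t)=u(t)-S_{0,t}a$. Under (H3), inequality \eqref{scale} and the monotonicity of $\|v\|_1$ give
\[
\|v(T)\|_1\le\sup_{t\le T}\|g_R*v(t)\|_1+\frac{R^\alpha\|v(0)\|_1}{c_0T}.
\]
Take $R=T^\lambda$ with $1/D<\lambda<1/\alpha$. Then the last term tends to zero. By \eqref{low}, so does $\sup_{t\le T}\|g_R*S_{0,t}a-a\|_1$. Under (H4), use \eqref{logineq} instead, with the choices of $R$ made in the proof of Proposition \ref{decay}(b). In each case $R\to\infty$ as $T\to\infty$, and the claim follows.
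\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{visc}}]
\emph{Existence and rate.} Under (H3), apply Proposition \ref{decay}(a) with $2^kT$ in place of $T$, and sum over $k\ge0$. Under (H4), apply Proposition \ref{decay}(b) with $T^{2^k}$ in place of $T$. Both series converge. By invariance under time shifts, $S_{s,t}a$ is Cauchy as $s\to-\infty$, and its limit $U_a(t)$ is approached at the stated rate. One more application of Proposition \ref{decay}(a) compares a periodic datum with its average and gives \eqref{rate}.

Since $S_{r,t}$ is continuous, $S_{r,t}U_a(r)=U_a(t)$. The field $U_a(t)$ is a function of the noise before time $t$, and it is covariant under space-time shifts. As a factor of white noise, it is stationary and mixing. The mean and the order pass to the limit. In particular,
\begin{equation}\label{lip}
\|U_b(t)-U_a(t)\|_1=|b-a|.
\end{equation}
Thus each $\mu_a$ is invariant and spatially ergodic, with mean $a$. Mixtures with finite first moment are invariant as well. Under (H4)(i), estimate \eqref{N} and Fatou's lemma give $\|U_a(t)\|_2<\infty$.

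\emph{Classification.} Let $\mu\in\mathcal M$ be invariant, with a finite second moment if (H4) is assumed. Realize $\vartheta\sim\mu$ on $\Omega_0$, and put $u(t)=S_{0,t}\vartheta$.

For $\Gamma\in\mathcal I$ of positive probability, $\PP(\cdot\,|\,\Gamma)$ is again a probability of the type described in Section 2, with the same maps $S_{0,t}$. Conservation of the mean under all these conditioned measures shows that $\E[u(t,0)|\mathcal I]=\bar\vartheta$. Since $u(t)$ has law $\mu$ for every $t$, it follows from \eqref{erg} that
\[
\omega(R):=\|g_R*u(t)-\bar\vartheta\|_1
\]
does not depend on $t$ and tends to zero as $R\to\infty$.

Fix $\delta>0$ and let $\Gamma_j=\{j\delta\le\bar\vartheta<(j+1)\delta\}$ for $j\in\mathbb Z$. If $\PP(\Gamma_j)>0$, then for all $t$,
\[
\E\big[\,|g_R*u(t)-j\delta|\ \big|\ \Gamma_j\big]\le\delta+\frac{\omega(R)}{\PP(\Gamma_j)}.
\]
Apply Lemma \ref{attr} under $\PP(\cdot\,|\,\Gamma_j)$, and use the convergence already proved for constant data. We obtain
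\[
\limsup_{T\to\infty}\E\big[\,|u(T)-U_{j\delta}(T)|\ \big|\ \Gamma_j\big]\le\delta.
\]
Let $\Phi$ be bounded and $1$-Lipschitz on $L^1_w$. The field $U_{j\delta}$ is independent of $\Gamma_j$, and $u(T)$ has law $\mu$. Summing over $j$ with dominated convergence, we find
\[
\Big|\int\Phi\,d\mu-\sum_j\PP(\Gamma_j)\int\Phi\,d\mu_{j\delta}\Big|\le\delta\|w\|_{L^1}.
\]
By \eqref{lip}, the map $a\mapsto\int\Phi\,d\mu_a$ is Lipschitz. Letting $\delta\to0$ gives $\mu=\int\mu_a\,\pi(da)$, where $\pi$ is the law of $\bar\vartheta$. If $\mu$ is spatially ergodic with mean $a$, then $\bar\vartheta=a$ and $\mu=\mu_a$.
\end{proof}

\end{document}
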